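\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FFD}{\mathrm{FFD}}
\newcommand{\WFD}{\mathrm{WFD}}
\newcommand{\AWFD}{\mathrm{AWFD}}
\newcommand{\capa}{\operatorname{cap}}

\title{The Exact Worst Case of Any Fit Decreasing Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the bin packing algorithms that sort the items from large to small, and open a new bin only when the current item fits nowhere else. Johnson proved in 1974 that every such \emph{Any Fit Decreasing} algorithm has an asymptotic approximation ratio between $11/9$ and $5/4$. First Fit Decreasing (FFD) has ratio $11/9$, and it was left open whether any algorithm in the class is worse.

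We show that Worst Fit Decreasing has ratio exactly $5/4$. More precisely, every Any Fit Decreasing algorithm uses at most $\lfloor (5\,\OPT+2)/4\rfloor$ bins, and Worst Fit Decreasing attains this bound for every value of $\OPT$.

We also close Johnson's gap for bounded item sizes. If the sizes are at most $\alpha\le 1/2$, then all algorithms in the class have the same asymptotic ratio as FFD. So the worst ratio of the class is now known for every $\alpha$, and the choice of bin affects the ratio exactly when items larger than $1/2$ are allowed.
\end{abstract}

\section{Introduction}

In the bin packing problem, items with sizes in $(0,1]$ have to be packed into as few bins of size $1$ as possible. We write $\OPT$ for the minimum number of bins. The standard greedy recipe is to go over the items from large to small, and to open a new bin only for an item that fits into no bin already in use.

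The recipe does not say what to do when several bins have room. \emph{First Fit Decreasing} (FFD) takes the oldest of them, \emph{Best Fit Decreasing} (BFD) takes the fullest, and \emph{Worst Fit Decreasing} (WFD) takes the emptiest. An algorithm that follows the recipe, with any rule for this choice, is called an \emph{Any Fit Decreasing} (AFD) algorithm.

FFD and BFD have asymptotic approximation ratio $\frac{11}{9}$ \cite{Joh73,JDU74}. For the class as a whole, Johnson \cite{Joh73,Joh74} proved that every ratio lies between $\frac{11}{9}$ and $\frac54$. When all sizes are at most $\alpha\le\frac12$, and $k=\lfloor 1/\alpha\rfloor$, he showed that every ratio lies between
\begin{equation}\label{eq:johnson}
F_k:=1+\frac{1}{k+2}-\frac{2}{k(k+1)(k+2)}
\qquad\text{and}\qquad
1+\frac1{k+2};
\end{equation}
see also the survey \cite{CCG13}. The analysis of FFD has since been made exact, but to our knowledge these gaps for the class have not been closed. Once the items are sorted, does the choice of bin matter? If it does, how bad can it be?

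We answer both questions. The choice matters if and only if items larger than $\frac12$ are allowed, and in that case WFD is a worst algorithm in the class.

\subsection{Our contribution}

Our first result gives the worst case of the class exactly, for every value of the optimum.

\begin{theorem}[Informal]\label{thm:intro-tight}
Every AFD algorithm uses at most $\lfloor(5\,\OPT+2)/4\rfloor$ bins. For every value of $\OPT$, there is an input on which WFD uses that many. In particular, the asymptotic ratio of WFD is $\frac54$.
\end{theorem}

Theorem \ref{thm:intro-tight} is proved in Sections \ref{sec:lower} and \ref{sec:upper}. The bad inputs need only items slightly larger than $\frac12$ and items slightly smaller than $\frac14$. They also show that Almost Worst Fit Decreasing, which prefers the second-emptiest bin, has ratio $\frac54$. This contrasts with unsorted inputs, on which Almost Worst Fit has the same ratio as First Fit \cite{Joh74}.

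Our second result shows that the large items are necessary for any such separation.

\begin{theorem}[Informal]\label{thm:intro-param}
For every $\alpha\le\frac12$, all AFD algorithms have the same asymptotic ratio on inputs with sizes at most $\alpha$.
\end{theorem}

Theorem \ref{thm:intro-param} is proved in Section \ref{sec:reduction}. The ratio of FFD is known for every $\alpha$, so this replaces the bounds \eqref{eq:johnson} by exact values, which are listed in Table \ref{tab:ratios}. For example, for $\alpha=\frac12$ every AFD algorithm has ratio $\frac{71}{60}$, whereas the upper bound in \eqref{eq:johnson} is $\frac54$.

\subsection{Related Work}

\subsubsection*{First Fit Decreasing}
The additive constant in the $\frac{11}{9}$ bound for FFD was lowered by Baker \cite{Bak85} and Yue \cite{Yue91}. D\'osa \cite{Dos07,DLHT13} obtained the tight bound $\frac{11}{9}\OPT+\frac69$. The ratio of FFD for bounded sizes was determined by Johnson et al.\ \cite{Joh73,JDU74} for large $\alpha$, and by Csirik \cite{Csi93} and Xu \cite{Xu00} for small $\alpha$. We use these results only for comparison, and to fill in Table \ref{tab:ratios}.

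\subsubsection*{Other classes of algorithms}
Without sorting, the exact worst case for every value of $\OPT$ is known for First Fit and Best Fit, by the work of D\'osa and Sgall \cite{DS13,DS14}. No online algorithm has a ratio below $\frac{54}{47}$ on sorted inputs \cite{BBG12}. Fujiwara, Atsumi and Yamamoto \cite{FAY25} proved a lower bound of $\frac54$ for algorithms that keep one bin open and take items from both ends of the sorted list. Their instance, like ours, has optimal bins with one item near $\frac12$ and two near $\frac14$. Their argument relies on the single open bin, so it does not apply to AFD algorithms.

\subsubsection*{Scheduling and fair allocation}
Coffman, Garey and Johnson \cite{CGJ78} analyzed FFD in job scheduling through minimal counterexamples, from which dominating bins can be deleted. We use a special case of this argument. Huang and Segal-Halevi \cite{HS23} analyzed a variant of FFD for allocating chores. They replaced the algorithm by a validity condition on its output that survives deletions, and then lowered item sizes until FFD itself produced the packing. We use both techniques, in Sections \ref{sec:abstraction} and \ref{sec:reduction}. Their condition is lexicographic and can fail for AFD packings, so we need a different condition and a different reduction. Weight functions, which we use in Appendix \ref{app:weights}, go back to \cite{Joh73,JDU74}.

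\subsection{Overview of the Technique}

The work has three parts.

1) In Section \ref{sec:lower} we build a chain of items near $\frac14$. The optimum packs two of them with each large item. WFD gives each large item a single, slightly bigger one, and the room that remains is just too small to use.

2) In Section \ref{sec:upper} we prove the matching upper bound by counting items. Every bin of the algorithm that holds too few items is charged to optimal bins. The charges are passed along chains like the one in the lower bound.

3) In Section \ref{sec:reduction} we treat inputs with no large items. We shrink and delete items until the choice of bin no longer affects the outcome, and lose at most five bins in doing so. Where this reduction does not apply, we bound the number of bins directly.

\section{Preliminaries}

\subsection{Items and Bins}

A \emph{list} $L$ is a nonempty finite sequence of items with non-increasing sizes in $(0,1]$. We use the same symbol for an item and its size, but items of equal size remain distinct. An item \emph{precedes} another if it comes earlier in the list. The items in a bin are always ordered as in the list. An item is \emph{large} if its size exceeds $\frac12$.

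A \emph{packing} is a partition of $L$ into nonempty bins, each of total size at most $1$. The \emph{gap} of a bin is $1$ minus its total size. The minimum number of bins in a packing is $\OPT(L)$.

\subsection{Any Fit Decreasing Algorithms}

An \emph{AFD algorithm} $A$ processes the list in order. If the current item fits into some nonempty bin, it is placed in one such bin. Otherwise it is placed in a new bin. The choice among the bins is arbitrary, and may even depend on the whole list. We write $A(L)$ for the number of bins used.

Among the nonempty bins into which the item fits, FFD chooses the one opened first, and WFD chooses one with the largest gap. Almost Worst Fit Decreasing (AWFD) chooses one with the second-largest gap, unless there is only one candidate.

\begin{definition}[Asymptotic ratio]
For $0<\alpha\le1$, let
\[
R_A(\alpha)=\limsup_{m\to\infty}\ \sup\Big\{\frac{A(L)}{m}\ :\ \OPT(L)=m,\ \text{all sizes in $L$ are at most }\alpha\Big\}.
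\]
\end{definition}

Table \ref{tab:ratios} shows the known values of $R_{\FFD}(\alpha)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|}
\hline
Range of $\alpha$, with $k=\lfloor1/\alpha\rfloor$ & $R_{\FFD}(\alpha)$\\
\hline
$k=1$ & $11/9$\\
$k=2$ & $71/60$\\
$k\ge3$ is odd and $\alpha>(k+1)^2/(k^3+3k^2+k+1)$ & $F_k+\frac{1}{k(k+1)(k+2)}$\\
all other cases with $k\ge 3$ & $F_k$\\
\hline
\end{tabular}
\caption{Ratios of FFD \cite{Joh73,JDU74,Csi93,Xu00}. We prove that the rows with $k\ge2$ hold for every AFD algorithm, and that the first row does not.}
\label{tab:ratios}
\end{table}

\section{From First Fit to Worst Fit}\label{sec:lower}

One might expect the guarantee of FFD to carry over to WFD. The following example shows that it does not.

\begin{example}\label{ex:ten}
Scale the bins to size $100$. Take the nine items $58,57,\dots,50$, the nine items $30,29,\dots,22$, and thirteen items of size $21$. Ten bins suffice:
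\[
\{50,29,21\},\ \{51,28,21\},\ \dots,\ \{57,22,21\},\ \{58,21,21\},\ \{30,21,21,21\}.
\]
WFD forms the nine bins $\{50,30\},\{51,29\},\dots,\{58,22\}$, each with gap $20$. The items of size $21$ need four more bins. So WFD uses $13$ bins, which is more than $\frac{11}{9}\cdot10+\frac69$.\qed
\end{example}

The same pattern works for every value of the optimum.

\begin{proposition}\label{prop:lower}
For every $\alpha>\frac12$ and $m\ge1$, there is a list $L$ with sizes at most $\alpha$ such that $\OPT(L)=m$ and $\WFD(L)=\lfloor(5m+2)/4\rfloor$. If $m\ge3$, then also $\AWFD(L)=\lfloor(5m+1)/4\rfloor$.
\end{proposition}

\begin{proof}
Choose $0<\delta<\frac1{20}$ with $\frac12+2\delta\le\alpha$. Let $n=m-1$, $x=\frac14-\delta$ and $\epsilon=\delta/m$. The list consists of $n+4$ copies of $x$ and the items
\[
a_i=1-2x-(n-i)\epsilon,\qquad z_i=x+(n+1-i)\epsilon\qquad(1\le i\le n).
\]
We have $\frac12<a_i\le\alpha$ and $\frac15<x<z_i<\frac14$. Denote one copy of $x$ by $z_{n+1}$. The $n$ bins $\{a_i,z_{i+1},x\}$ are exactly full, and the remaining items $z_1,x,x,x$ fit into one bin. Hence $\OPT(L)=m$.

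Every AFD algorithm starts by opening a bin for each $a_i$. Its gap is $2x+(n-i)\epsilon$, which decreases with $i$. By induction on $i$, WFD puts $z_i$ with $a_i$ and leaves a gap of $x-\epsilon$ there. So all $n+4$ copies of $x$ go to new bins, four to a bin. The total is $n+\lceil(n+4)/4\rceil=\lfloor(5m+2)/4\rfloor$.

For $i<n$, AWFD puts $z_i$ with $a_{i+1}$ and leaves a gap of $x-2\epsilon$. It then puts $z_n$ with $a_1$. This leaves a gap of $x+(n-2)\epsilon$, which takes exactly one copy of $x$ when $n\ge2$. The total is $n+\lceil(n+3)/4\rceil=\lfloor(5m+1)/4\rfloor$.
\end{proof}

\section{Proof Overview}

We first outline the two upper-bound arguments. Both ignore the algorithm and use only the fact that an item which opens a bin did not fit into any earlier bin. Let $x$ be the item that opens the last bin. When $x$ is small, all earlier bins are nearly full, and a volume bound is enough.

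For Theorem \ref{thm:intro-tight}, the remaining case is $x>\frac15$, so a bin has at most four items. A bin of the algorithm with no large item and only two or three items creates a \emph{demand}, equal to the number of items it lacks. Every optimal bin is given a \emph{capacity}. The theorem turns out to say exactly that the total demand is smaller than the total capacity. The optimal bins $\{a_i,z_{i+1},x\}$ above have capacity zero. Demand that lands in such a bin is passed to the item $z_i$ that the algorithm packed with $a_i$.

For Theorem \ref{thm:intro-param}, almost every bin starts with $r$ items from some interval $(\frac1{r+1},\frac1r]$. Usually the gap that remains can take at most one more item, and then the order in which gaps are filled does not matter. There is one exceptional situation, which forces the openers to avoid a long interval of sizes. We handle it with a weight function.

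\section{Any Fit Abstraction}\label{sec:abstraction}

In this section we state the one property of AFD algorithms that the upper bounds use.

\begin{definition}[Admissible packing]
Let $\mathbf P=(P_1,\dots,P_N)$ be a packing. The first item $o_j$ of $P_j$ is called its \emph{opener}. The packing is \emph{admissible} if, for all $i<j$, the item $o_i$ precedes $o_j$, and the items of $P_i$ that precede $o_j$ have total size greater than $1-o_j$.
\end{definition}

\begin{proposition}\label{prop:admissible}
The output of an AFD algorithm, with bins in order of opening, is admissible. Each of the following operations preserves admissibility:
\begin{enumerate}
\item deleting a bin together with its items, when $N\ge2$;
\item deleting all items that come after $o_N$;
\item multiplying all sizes by a factor that is smaller than $1$ and sufficiently close to $1$.
\end{enumerate}
\end{proposition}

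\begin{proof}
The inequality in the definition says that $o_j$ did not fit into $P_i$ when it was processed. The first two operations do not change any of these inequalities for the bins that remain. The third preserves them because they are strict and finite in number.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\mathbf P$ be admissible, and let $j<N$.
\begin{enumerate}
\item[(a)] The total size of $P_j$ is greater than $1-o_N$.
\item[(b)] If $o_j\le\frac1r$ for an integer $r$, then $P_j$ has at least $r$ items, and its first $r$ items precede every item of every later bin.
\item[(c)] If $a$ is large and $o$ is an opener with $a+o\le1$, then the bin of $a$ contains another item that precedes $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), any $r-1$ items of $P_j$ together with $o_{j+1}$ have total size at most $1$. So at least $r$ items of $P_j$ precede $o_{j+1}$, which is the first item of the later bins. For (c), the bin of $a$ comes before the bin of $o$. Its items that precede $o$ have total size greater than $1-o\ge a$.
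\end{proof}

\section{A tight bound for every optimum}\label{sec:upper}

In this section we prove that an admissible packing with $N$ bins satisfies $4N\le5\,\OPT+2$.

\subsection{Minimal Counterexample}

A \emph{counterexample} consists of an admissible packing $\mathbf P$ with $N$ bins, and an arbitrary packing $\mathbf Q$ of the same list with $m$ bins, such that
\begin{equation}\label{eq:counter}
4N-3\ge5m.
\end{equation}
In particular $N\ge2$. Suppose that a counterexample exists, and fix one with the fewest items. After scaling by Proposition \ref{prop:admissible}, we may assume that \emph{every bin of $\mathbf Q$ has total size strictly less than $1$}. Let $x=o_N$. For a large item $a$, let $P(a)$ be its bin in $\mathbf P$.

\begin{lemma}\label{lem:minimal}
The counterexample has the following properties.
\begin{enumerate}
\item[(a)] The item $x$ is the last in the list, so $P_N=\{x\}$.
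\item[(b)] We have $\frac15<x\le\frac12$.
\item[(c)] If $\{a,y\}$ is a bin of $\mathbf Q$ and $a$ is large, then every item of $P(a)\setminus\{a\}$ is smaller than $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, deleting the items after $x$ gives a smaller counterexample.

(b) If $x>\frac12$, then all items are large and $N\le m$, contrary to \eqref{eq:counter}. If $x\le\frac15$, then Lemma \ref{lem:order}(a) gives
\[
m>(N-1)(1-x)+x=N-1-(N-2)x\ge\frac{4N-3}{5},
\]
again contrary to \eqref{eq:counter}.

(c) Suppose that $z\in P(a)\setminus\{a\}$ and $z\ge y$. Delete the items of $P(a)$ from both packings. If $y$ was not deleted, move it in $\mathbf Q$ to the place vacated by $z$. Now $\mathbf P$ has lost one bin and $\mathbf Q$ has lost at least one. So \eqref{eq:counter} still holds, with fewer items.
\end{proof}

\subsection{Demand and Capacity}

A bin of $\mathbf P$ is \emph{ordinary} if it is not $P_N$ and has no large item. An ordinary bin has at least two items by Lemma \ref{lem:order}(b), and at most four since $x>\frac15$. We call it a \emph{pair} if it has two items and a \emph{triple} if it has three. The items of pairs are called \emph{pair items}.

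\begin{definition}[Demand and capacity]
The \emph{demand} $D$ is twice the number of pairs plus the number of triples. The \emph{capacity} of a bin $O$ of $\mathbf Q$ is
\[
\capa(O)=\begin{cases}
5-|O| & \text{if $O$ has no large item},\\
1+|P(a)|-|O| & \text{if $O$ contains the large item $a$}.
\end{cases}
\]
\end{definition}

If $O$ contains a large item $a$, then $|O|\le3$. If moreover $|O|\ge2$, then $a+x\le1$, so $|P(a)|\ge2$ by Lemma \ref{lem:order}(a). Hence all capacities are non-negative integers. The capacity is zero exactly when $O$ contains a large item $a$, $|O|=3$ and $|P(a)|=2$.

\begin{lemma}\label{lem:identity}
We have $\sum_{O}\capa(O)-D=5m-(4N-3)$.
\end{lemma}

\begin{proof}
Let $h$ be the number of large items. There are $N-1-h$ ordinary bins. Counting the items in both packings gives
\[
\sum_O|O|=1+4(N-1-h)-D+\sum_a|P(a)|.
\]
By definition, $\sum_O\capa(O)=5(m-h)+h+\sum_a|P(a)|-\sum_O|O|$. Substituting the first equation into the second proves the lemma.
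\end{proof}

The main step is the following inequality.

\begin{lemma}\label{lem:charging}
We have $D<\sum_O\capa(O)$.
\end{lemma}

Its proof is given in Appendix \ref{app:charging}. We can now prove the formal version of Theorem \ref{thm:intro-tight}.

\begin{theorem}\label{thm:tight}
Every AFD algorithm $A$ satisfies $A(L)\le\lfloor(5\,\OPT(L)+2)/4\rfloor$ for every list $L$. For every $m\ge1$, WFD attains equality on some list with $\OPT(L)=m$. Moreover, $R_{\WFD}(\alpha)=R_{\AWFD}(\alpha)=\frac54$ for every $\alpha>\frac12$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:identity} and \ref{lem:charging} contradict \eqref{eq:counter}, so there is no counterexample. By Proposition \ref{prop:admissible} and integrality, $4A(L)\le5\,\OPT(L)+2$. The remaining statements follow from Proposition \ref{prop:lower}.
\end{proof}

For $m\le9$ we have $\lfloor(5m+2)/4\rfloor=\lfloor(11m+6)/9\rfloor$. So Example \ref{ex:ten} has the smallest optimum for which an AFD algorithm can violate D\'osa's bound for FFD.

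\section{Reduction from Any Fit Decreasing to FFD}\label{sec:reduction}

Throughout this section, $\alpha\le\frac12$ and $k=\lfloor1/\alpha\rfloor\ge2$. Let $\rho_2=\frac{71}{60}$, and for $k\ge3$ let
\[
\rho_k=F_k=1+\frac{k-1}{k(k+1)}.
\]

\subsection{A Common Lower Bound}

The classical bad examples for FFD \cite{Joh73,JDU74} leave the algorithm no choice. We recall them for completeness.

\begin{lemma}\label{lem:examples}
Every AFD algorithm $A$ satisfies $R_A(\alpha)\ge\rho_k$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be sufficiently small. We take the items of $m$ identical full bins, where $m$ is a multiple of $60k(k+1)$.

For $k\ge3$, each bin has $k-1$ items of size $\frac1{k+1}+2\epsilon$ and two of size $\frac1{k+1}-(k-1)\epsilon$. The algorithm packs the former $k$ to a bin, which leaves no room for the latter. It packs the latter $k+1$ to a bin. It uses $(\frac{k-1}{k}+\frac2{k+1})m=\rho_km$ bins.

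For $k=2$, each bin has one item of size $\frac8{29}+3\epsilon$, one of size $\frac6{29}+3\epsilon$ and three of size $\frac5{29}-2\epsilon$. The algorithm packs these three, four and five to a bin, respectively, and no bin has room for an item of a later size. It uses $(\frac13+\frac14+\frac35)m=\rho_2m$ bins.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
Let $\mathbf P$ be an admissible packing, with $N$ bins, of a list $L$ with sizes at most $\alpha$. At least one of the following holds.
\begin{enumerate}
\item[(i)] $N\le\rho_k\OPT(L)+9$.
\item[(ii)] By deleting and shrinking items of $L$, one can obtain a list $L'$ on which every AFD algorithm uses at least $N-5$ bins.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N>9$ and that $x=o_N$ is the last item. If $x\le1-1/\rho_k$, then Lemma \ref{lem:order}(a) gives $(N-1)/\rho_k<\OPT(L)$, and (i) holds. So assume that $x>1-1/\rho_k$. For $k=2$ this means $x>\frac{11}{71}>\frac17$. For $k\ge3$ we have $\rho_k\ge1+\frac1{k+3}$, and so $x>\frac1{k+4}$.

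Say that an item has \emph{class} $r$ if its size is in $(\frac1{r+1},\frac1r]$. At most five classes occur. Let $J$ be the set of indices $j<N$ for which $o_j$ and $o_{j+1}$ have the same class, and denote this class by $r_j$. Then $|J|\ge N-5$. For $j\in J$, define the numbers
\[
t_j=o_{j+1},\qquad g_j=1-r_jt_j,\qquad f_j=\max\{t_i: i\in J,\ t_i\le g_j\},
\]
where $f_j$ is undefined if the set is empty. Note that $0\le g_j<\frac1{r_j+1}<t_j$. For each $j\in J$, the list $L'$ contains $r_j$ items of size $t_j$, and one item of size $f_j$ if $f_j$ is defined.

\begin{claim}
The list $L'$ can be obtained from $L$ by deleting and shrinking items.
\end{claim}

\begin{proof}
By Lemma \ref{lem:order}(b), the first $r_j$ items of $P_j$ have size at least $t_j$. We shrink them to $t_j$.

Suppose that $f_j=t_i$. Then $o_{i+1}\le g_j<o_{j+1}$, so $P_{i+1}$ comes after $P_{j+1}$. Any $r_j$ or fewer items of $P_{j+1}$ have total size at most $r_jt_j=1-g_j\le1-o_{i+1}$. By admissibility, $P_{j+1}$ has an $(r_j+1)$-th item, and this item precedes $o_{i+1}$. We shrink it to $f_j$. No item is used twice, since $r_{j+1}=r_j$ whenever both $j$ and $j+1$ are in $J$. We delete all other items.
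\end{proof}

\begin{claim}\label{claim:rigid}
If $g_j-f_j<x$ whenever $f_j$ is defined, then every AFD algorithm uses exactly $|J|$ bins on $L'$.
\end{claim}

\begin{proof}
We go over the distinct sizes $t$ in $L'$ in decreasing order, and maintain the following invariant. Before the items of size $t$ are packed, there is one bin for each $j\in J$ with $t_j>t$. It holds $r_j$ items of size $t_j$, an item of size $f_j$ if $f_j>t$, and nothing else.

Consider bin $j$. If $f_j>t$, its gap is $g_j-f_j<x\le t$. If $f_j<t$ or $f_j$ is undefined, its gap is $g_j<t$, by the definition of $f_j$. If $f_j=t$, it has room for exactly one item of size $t$.

So each bin with $f_j=t$ receives one item of size $t$ before any new bin is opened. Let $r$ be the class of $t$. There remain $r$ items of size $t$ for each $j\in J$ with $t_j=t$, and they are packed into new bins, $r$ to a bin. This restores the invariant.
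\end{proof}

If the hypothesis of Claim \ref{claim:rigid} holds, we get (ii). Otherwise some $j\in J$ has $g_j\ge f_j+x\ge2x$. For $k\ge3$ this is impossible, since $g_j<\frac1{k+1}\le\frac2{k+4}<2x$. So $k=2$, and $2x\le g_j<\frac13$. Every $t_i$ is either greater than $g_j\ge2x$, or at most $f_j<\frac13-x<\frac15$. Therefore
\begin{equation}\label{eq:hole}
\tfrac{11}{71}<x<\tfrac16,\qquad\text{and}\qquad t_i\notin\left(\tfrac15,\,2x\right]\ \text{ for all }i\in J.
\end{equation}
In Appendix \ref{app:weights} we show that \eqref{eq:hole} implies (i).
\end{proof}

This gives the formal version of Theorem \ref{thm:intro-param}.

\begin{theorem}\label{thm:param}
For every $\alpha\le\frac12$ and every AFD algorithm $A$, we have $R_A(\alpha)=R_{\FFD}(\alpha)$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be any two AFD algorithms, and let $\eta>0$. There is a constant $C\ge0$ such that $A(L)\le(R_A(\alpha)+\eta)\OPT(L)+C$ for all lists with sizes at most $\alpha$. This follows from the definition of $R_A$ when $\OPT(L)$ is large, and from Theorem \ref{thm:tight} otherwise.

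Apply Lemma \ref{lem:reduction} to the output of $B$ on such a list $L$. In case (i), we use $\rho_k\le R_A(\alpha)$ from Lemma \ref{lem:examples}. In case (ii), we use $B(L)\le A(L')+5$ and $\OPT(L')\le\OPT(L)$. In both cases,
\[
B(L)\le(R_A(\alpha)+\eta)\OPT(L)+C+9.
\]
Hence $R_B(\alpha)\le R_A(\alpha)$. By symmetry the two ratios are equal.
\end{proof}

\section{Future Work}

Both ends of the interval $[\frac{11}{9},\frac54]$ are attained by standard rules. We do not know a natural rule whose ratio is strictly inside. One candidate is Random Fit Decreasing, which chooses uniformly among the bins that have room. What is its worst-case expected ratio?

For $\alpha\le\frac12$ our result is only asymptotic. It would be interesting to know whether, for some $\alpha\le\frac12$ and some value of $\OPT$, an AFD algorithm can use more bins than FFD does in its worst case.

\newpage
\appendix
\section*{APPENDIX}

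\section{Charging the demand to the capacity}\label{app:charging}

Here we prove Lemma \ref{lem:charging}, for the minimal counterexample of Section \ref{sec:upper}. We spread the demand over the items as \emph{loads}, with total load $2$ in each pair and $1$ in each triple. We then charge the loads to the bins of $\mathbf Q$.

If there are pairs, let $\{b,b'\}$ be the last one, with opener $b$. By Lemma \ref{lem:order}(b), all other pair items precede $b$. So any two pair items have total size at least $b+b'>1-x$. Consequently,
\begin{equation}\label{eq:onepair}
\text{a bin of $\mathbf Q$ with three or more items contains at most one pair item.}
\end{equation}

\subsection{A last item of size at least $1/4$}

Suppose that $x\ge\frac14$. Recall that the bins of $\mathbf Q$ are not full. So each has at most three items, and at most two if one of them is large. Give load $1$ to each pair item, $\frac13$ to each item of a triple, and $0$ to all other items.

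A bin of $\mathbf Q$ with a large item has load at most $1$ and capacity at least $1$. Any other bin with at most two items has load at most $2$ and capacity at least $3$. A bin with three items has capacity $2$, and load at most $\frac53$ by \eqref{eq:onepair}. So no load exceeds its capacity. The inequality is strict for the bin containing $x$, because $x$ has load $0$. This proves the lemma when $x\ge\frac14$.

\subsection{Loads for a last item of size below $1/4$}

From now on, $\frac15<x<\frac14$. The \emph{excess} of an item $y$ that is not large is
\[
e(y)=\frac{y-x}{1-4x}\ge0.
\]
Such an item is \emph{small} if $e(y)<\frac12$, and \emph{medium} otherwise. Note that $x$ is small. We use four facts.
\begin{enumerate}
\item[(F1)] A triple has total excess greater than $1$. A pair has total excess greater than $2$, and each of its items has excess greater than $\frac12$.
\item[(F2)] A bin of $\mathbf Q$ with four items has total excess less than $1$.
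\item[(F3)] If $\{a,y_1,y_2\}$ is a bin of $\mathbf Q$ and $a$ is large, then $e(y_1)+e(y_2)<\frac12$.
\item[(F4)] If $\frac13<y\le\frac12$, then $e(y)>\frac23$. In particular, small items have size at most $\frac13$.
\end{enumerate}
Fact (F1) holds because an ordinary bin has total size greater than $1-x$, its items are at most $\frac12$, and $\frac{1-3x}{1-4x}>2$. The last inequality also gives (F4). Facts (F2) and (F3) hold because the sizes in question sum to less than $1$ and less than $\frac12$, respectively.

We now define the load $\ell(y)$ of each item. Items outside pairs and triples have load $0$.

\paragraph{Pairs.}
Let $\ell(b')=\min\{1,e(b')\}$ and $\ell(b)=2-\ell(b')$. All other pair items have load $1$. By (F1), we have $e(b)>1$, and every pair item $y$ satisfies $\frac12<\ell(y)\le e(y)$. Also $\ell(b)<\frac32$.

\paragraph{Triples, when none is exceptional.}
Call a triple \emph{exceptional} if its last two items have total excess less than $\frac12$. In a triple that is not exceptional, the values $\min\{e(y),\frac12\}$ sum to at least $1$. This is clear if it has two or more medium items. It follows from the definition if it has one, and from (F1) if it has none. If no triple is exceptional, we split the load of each triple in any way that satisfies $0\le\ell(y)\le\min\{e(y),\frac12\}$.

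\paragraph{Triples, when one is exceptional.}
Let $X=\{u_1,u_2,u_3\}$ be exceptional, with its items in list order. Then $u_2,u_3$ are small, and $u_1$ is medium by (F1). By Lemma \ref{lem:order}(b), every ordinary bin before $X$ starts with two items that precede $u_1$, and these are medium. Likewise, the bins after $X$ contain only small items. So $X$ is the only exceptional triple, and all pairs come before it.

If the bin of $u_1$ in $\mathbf Q$ has the form $\{p,u_1,q\}$, where $p$ is a pair item, we call this bin \emph{critical}. The loads are as follows.
\begin{itemize}
\item In a triple before $X$, two medium items get load $\frac12$ each. If the triple has three medium items, and one of them is the item $q$ of the critical bin, we choose the other two.
\item In a triple after $X$, we split the load in any way that satisfies $0\le\ell(y)\le e(y)$.
\item In $X$, let $\ell(u_2)=e(u_2)$. Let $\ell(u_3)=e(u_3)$ if $X$ is the last triple, and $\ell(u_3)=0$ otherwise. Put $\lambda=\ell(u_2)+\ell(u_3)<\frac12$ and $\ell(u_1)=1-\lambda$.
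\end{itemize}

\begin{claim}\label{claim:lambda}
Suppose that $X$ exists. Then $\ell(u_1)\le e(u_1)$. Moreover, every set of small items with total excess less than $\frac12$ has total load at most $\lambda$.
\end{claim}

\begin{proof}
If $X$ is the last triple, the first statement is (F1). The second holds because no small item other than $u_2$ and $u_3$ has positive load.

Otherwise $\lambda=e(u_2)$. Let $\{c_1,c_2,c_3\}$ be the last triple, in list order. Its items are small, so (F1) gives $e(c_1)>\frac13$ and $e(c_2)+e(c_3)>\frac12$.

Since $u_2$ precedes $c_1$, we have $e(u_2)>\frac13$. If $u_1\le\frac13$, then $u_3$ also precedes $c_1$ by Lemma \ref{lem:order}(b), and $X$ is not exceptional. Hence $u_1>\frac13$, and (F4) gives $e(u_1)>\frac23>1-\lambda$.

Let $T$ consist of $u_2$ and the items of the triples after $X$. It contains all small items with positive load. The first item of $T$ is $u_2$, so each item of $T$ has load at most $e(u_2)=\lambda$. By (F4) and Lemma \ref{lem:order}(b) with $r=3$, the last two items of $T$ are $c_2$ and $c_3$. So any two items of $T$ have total excess greater than $\frac12$, and the given set contains at most one of them.
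\end{proof}

In all cases, then, $\ell(y)\le e(y)$ for every item $y$ that is not large. Only the pair items and $u_1$ have load greater than $\frac12$, and only $b$ can have load greater than $1$.

\begin{claim}\label{claim:S}
Suppose that $X$ exists. Let $S$ consist of $u_1$, the pair items, and the medium items of those triples that have exactly two medium items. No three items of $S$ fit into one bin.
\end{claim}

\begin{proof}
Assume that $S\ne\{u_1\}$. Let $Y$ be the last bin before $X$ that contributes to $S$, and let $v_1,v_2$ be its two medium items. These are exactly the items of $Y$ that precede $u_1$, so $v_1+v_2+u_1>1$ by admissibility. Every other item of $S$ is among the first two items of an ordinary bin before $Y$, and so precedes $v_1$ and $v_2$. Hence $v_1,v_2,u_1$ are the three smallest items of $S$.
\end{proof}

\subsection{Moving the loads}

Let $\{a,y_1,y_2\}$ be a bin of $\mathbf Q$ with capacity zero, and let $P(a)=\{a,z\}$. Since $a+z+x>1>a+y_1+y_2$, we have
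\begin{equation}\label{eq:parent}
e(z)>e(y_1)+e(y_2).
\end{equation}
We call $z$ the \emph{parent} of $y_1$ and $y_2$. Each item has at most one parent, and a parent is strictly larger than its two children. So this defines a forest on the items that are not large. Its \emph{roots} are exactly the non-large items in the bins of $\mathbf Q$ with positive capacity.

Children are small by (F3), so every medium item is a root. Parents have load $0$, because they share a bin of $\mathbf P$ with a large item. For a root $r$, let $w(r)$ be the total load in its tree. If $r$ is not a parent, then $w(r)=\ell(r)$. We call a root \emph{light} if $w(r)<\frac12$.

\begin{claim}\label{claim:roots}
Every root $r$ satisfies $w(r)\le e(r)$. If $r$ is a parent, then it is light. If $r$ is a parent and $X$ exists, then $w(r)\le\lambda$.
\end{claim}

\begin{proof}
Only the case of a parent needs proof. By induction, using \eqref{eq:parent} and (F3), the leaves below any parent $z$ have total excess less than $\min\{e(z),\frac12\}$. These leaves are small, and they carry all the load below $z$. The claim follows from $\ell\le e$ and Claim \ref{claim:lambda}.
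\end{proof}

For a bin $O$ of $\mathbf Q$, let $w(O)$ be the sum of $w(r)$ over the roots in $O$. Then $\sum_Ow(O)=D$, and bins of capacity zero have $w(O)=0$.

\subsection{No bin is overloaded}

\begin{claim}\label{claim:bins}
Every bin $O$ of $\mathbf Q$ with positive capacity satisfies $w(O)\le\capa(O)$. If equality holds, then $O$ is one of the following:
\begin{enumerate}
\item a large item together with one root that is not light;
\item three roots, none of which is light;
\item the critical bin.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $O$ contains a large item $a$. If $|O|=1$, then $w(O)=0$. If $|O|=3$, then $w(O)<\frac12$ by (F3) and Claim \ref{claim:roots}. If $O=\{a,y\}$, then $y$ is not an opener, by Lemmas \ref{lem:order}(c) and \ref{lem:minimal}(c). So $y\ne b$, and $w(y)\le1\le\capa(O)$. Equality requires $w(y)=1$.

Suppose now that $O$ has no large item. If $|O|\le2$, then $w(O)<\frac32+1<\capa(O)$. If $|O|=4$, then $w(O)<1=\capa(O)$ by (F2) and Claim \ref{claim:roots}. It remains to consider $|O|=3$, where the capacity is $2$.

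\emph{Case 1: $O=\{b,y,y'\}$ and $\ell(b)>1$.} Then $\ell(b)=2-e(b')$. From $b+y+y'<1<b+b'+x$ we get $e(y)+e(y')<e(b')$. Hence $w(O)<2$.

In the other two cases we assume that Case 1 does not apply, so each root in $O$ has $w\le1$.

\emph{Case 2: $O$ is not critical.} By \eqref{eq:onepair}, at most one root in $O$ has $w>\frac12$. So $w(O)\le2$, and equality requires the values $1,\frac12,\frac12$.

\emph{Case 3: $O=\{p,u_1,q\}$ is critical.} Since $w(p)\le1$ and $w(u_1)=1-\lambda$, it suffices to show that $w(q)\le\lambda$. If $q$ is a parent, this is Claim \ref{claim:roots}. If $q$ is small and not a parent, it is Claim \ref{claim:lambda}. Otherwise $q$ is medium and $w(q)=\ell(q)$. By Claim \ref{claim:S}, we have $q\notin S$. So either $q$ is outside all pairs and triples, or it is in a triple with three medium items. In both cases we gave it load $0$.
\end{proof}

\subsection{Some bin is underloaded}

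Claim \ref{claim:bins} gives $D\le\sum_O\capa(O)$. Suppose for contradiction that equality holds. Then $w(O)=\capa(O)$ for every bin, so every light root lies in the critical bin.

The root of the tree containing $x$ is either $x$ itself or a parent, and in both cases it is light. Hence $X$ and the critical bin $\{p,u_1,q\}$ exist. Since $p$ and $u_1$ are not light, $q$ is the only light root, and $q$ is either $x$ or a parent. A medium item that is not a parent is therefore a root different from $q$. It follows that
\begin{equation}\label{eq:loaded}
\text{every medium item that is not a parent has load at least }\tfrac12.
\end{equation}
In particular, no triple has three medium items, since one of them would have load $0$. By Claim \ref{claim:roots}, a root that is not light is a medium item with positive load. So every such root belongs to $S$.

Let $p'$ be the other item in the pair of $p$, and let $O'$ be its bin in $\mathbf Q$. This bin has positive capacity because $p'$ is medium, and it is not critical by \eqref{eq:onepair}. By Claim \ref{claim:S}, it does not consist of three roots that are not light. So Claim \ref{claim:bins} gives $O'=\{a,p'\}$, with $a$ large.

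Since $p'$ precedes $u_1$, we have $a+u_1\le1$. By Lemma \ref{lem:order}(c), the bin $P(a)$ contains an item $z\ne a$ that precedes $u_1$. This item is medium and has load $0$. It is not a parent, because $O'$ has positive capacity. This contradicts \eqref{eq:loaded}, and completes the proof of Lemma \ref{lem:charging}.\qed

\section{The remaining case of Lemma \ref{lem:reduction}}\label{app:weights}

We keep the notation from the proof of Lemma \ref{lem:reduction}. All sizes are in $[x,\frac12]$, and \eqref{eq:hole} holds. We show that $60(N-9)\le71\,\OPT(L)$.

Let $\beta=\frac{1-x}{5}$. Since $\frac{11}{71}<x<\frac16$, we have
\begin{equation}\label{eq:cuts}
\tfrac16<\beta<\tfrac15<\tfrac14<2x<\tfrac13<2\beta<\tfrac52\beta,
\end{equation}
and $\frac52\beta<\frac12$. We give each item a weight according to its size:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
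\hline
Size & $[x,\beta]$ & $(\beta,2x]$ & $(2x,\frac13]$ & $(\frac13,2\beta]$ & $(2\beta,\frac52\beta]$ & $(\frac52\beta,\frac12]$\\
\hline
Weight & $10$ & $12$ & $20$ & $24$ & $25$ & $30$\\
\hline
\end{tabular}
\end{center}

\begin{claim}\label{claim:sixty}
All but at most nine bins of $\mathbf P$ have weight at least $60$.
\end{claim}

\begin{proof}
The eight points in \eqref{eq:cuts} cut $[x,\frac12]$ into nine intervals, each closed on the right. For all but at most nine indices $j$, we have $j<N$ and the openers $o_j,o_{j+1}$ lie in a common interval $I$. Then $j\in J$, and the first $r_j$ items of $P_j$ lie in $I$ by Lemma \ref{lem:order}(b). By \eqref{eq:hole}, the interval $I$ is neither $(\frac15,\frac14]$ nor $(\frac14,2x]$. Recall that $P_j$ has total size greater than $1-x=5\beta$.
\begin{itemize}
\item If $I$ is $[x,\frac16]$, $(\beta,\frac15]$, $(2x,\frac13]$ or $(\frac52\beta,\frac12]$, then the first $r_j$ items weigh $6\cdot10$, $5\cdot12$, $3\cdot20$ or $2\cdot30$, respectively.
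\item If $I$ is $(\frac16,\beta]$ or $(2\beta,\frac52\beta]$, then the first $r_j$ items weigh $50$ and have total size at most $5\beta$. So there is another item, and it weighs at least $10$.
\item If $I=(\frac13,2\beta]$, then the first two items weigh $48$ and have total size at most $4\beta$. The other items have total size greater than $\beta$, so together they weigh at least $12$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{claim:seventyone}
Every set of items that fits into one bin has weight at most $71$.
\end{claim}

\begin{proof}
Consider an item $y$. If its weight is $12$, $24$ or $30$, the weight is less than $72y$, because $\beta>\frac16$. If its weight is $10$ or $20$, the weight is less than $72y-1$, because $x>\frac{11}{71}$. If its weight is $25$, the weight is less than $72y+1$.

So the set has weight less than $72$ if it has no item of weight $25$. The same holds if it has exactly one such item, together with an item of weight $10$ or $20$. If it has exactly one item of weight $25$ and none of weight $10$ or $20$, then its weight is less than $73$ and congruent to $1$ modulo $6$. Hence the weight is at most $67$.

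Finally, two items of weight $25$ leave a gap smaller than $1-4\beta=x+\beta<\frac13$. This gap holds at most one item of weight at most $20$, or else two items of weight $10$. The total weight is then at most $70$.
\end{proof}

Summing the weights over $\mathbf P$ and over an optimal packing, Claims \ref{claim:sixty} and \ref{claim:seventyone} give $60(N-9)\le71\,\OPT(L)$. This is statement (i) of Lemma \ref{lem:reduction}.\qed

\end{document}
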